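\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\crs}{{\rm cr}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\shortcut}{{\sf shortcut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{Counting Crossings of Compressed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the geometric intersection number of arbitrary closed curves on an orientable surface of size $m$ in $(m+n)\log^{O(1)}(m+n+N)$ time, when the curves have total length $N$ and are given by a straight-line program with $n$ rules. The bound is polynomial in the input size even when $N$ is exponential; earlier algorithms with this property require simple curves. For uncompressed curves, the bound is near-linear regardless of the genus. This improves on the $O(m+N^2)$-time algorithm of Despr\'e and Lazarus~\cite{DL19}, and on the algorithm of Dubois~\cite{Dub24}, which is near-linear on a fixed surface.
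\end{abstract}

\paragraph{Keywords:} geometric intersection number, straight-line program, combinatorial surface
\paragraph{MSC:} 05C10, 20F10, 57K20, 68U05.

\section{Introduction}
\label{sec:intro}

A \emph{multicurve} on a surface $S$ is a finite family $W$ of closed curves. Its \emph{geometric intersection number} $i_S(W)$ is the least number of crossings of a multicurve in general position that is homotopic to $W$. Deciding whether this number is zero is a question that goes back to Poincar\'e. In many settings, curves are exponentially longer than their descriptions. For example, if we apply $t$ Dehn twists from a fixed set to a fixed curve, the result may have length $2^{\Omega(t)}$. It is nevertheless generated by a \emph{straight-line program}, that is, a sequence of concatenation rules, of size $O(t)$; see~\cite{Sch08}.

Combinatorial methods for intersection numbers were developed by Birman and Series~\cite{BS84}, Cohen and Lustig~\cite{CL87}, and de Graaf and Schrijver~\cite{GS97}, among others; see~\cite{DL19} for the history. Suppose that the curves are listed explicitly, as closed walks of total length $N$ in a graph with $m$ edges embedded in $S$. Despr\'e and Lazarus~\cite{DL19} compute the intersection number of one or two curves in $O(m+N^2)$ time. Dubois~\cite{Dub24}, using an algorithm of Fulek and T\'oth~\cite{FT20}, reduced the time to $O(N\log N)$ on a fixed surface. When the surface is part of the input, his bound is multiplied by a factor polynomial in its size.

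A separate line of work treats compressed curves that are \emph{simple}. Such curves can be described by normal coordinates and processed in polynomial time~\cite{AHT06,EN13}. Polynomial-time algorithms for the intersection number of two simple curves were given by Schaefer, Sedgwick, and \v{S}tefankovi\v{c}~\cite{SSS08}, Bell and Webb~\cite{BW16}, Dynnikov~\cite{Dyn22}, and Lackenby~\cite{Lac24}. Normal coordinates do not determine a curve that crosses itself. For such curves, given by straight-line programs, homotopy on a fixed surface can be tested in polynomial time~\cite{HLS19,Loh06,Sch08}. To our knowledge, it has remained open whether their intersection numbers can be computed in polynomial time, even on a fixed surface.

We show that they can. The running time depends on the length of the curves only through logarithmic factors.

\begin{theorem}\label{thm:main}
Let $S$ be a compact orientable surface, with or without boundary, given by an embedded graph with $m$ edges. Let $W$ be a family of closed walks of total length $N$, given by a straight-line program with $n$ rules. Then $i_S(W)$ can be computed deterministically in $(m+n)\log^{O(1)}(m+n+N)$ time. In particular, the time is polynomial in $m+n$.
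\end{theorem}

\begin{corollary}\label{cor:explicit}
If the walks are given explicitly, then $i_S(W)$ can be computed in $(m+N)\log^{O(1)}(m+N)$ time.
\end{corollary}

All implied constants are absolute. The same bounds hold for the least number of crossings \emph{between} two curves $\delta$ and $\delta'$, which equals $i_S(\{\delta,\delta'\})-i_S(\delta)-i_S(\delta')$ by~\cite{GS97}.

Our starting point is the method that Akitaya, Aloupis, Erickson, and T\'oth~\cite{AAET17} use to recognize weakly simple polygons. They rewrite a closed walk together with its image graph, by local operations that preserve the answer. An operation moves a whole bundle of overlapping paths at once, the image graph is known only through its rotation system, and a path is stored by a few \emph{benchmark} vertices, while its \emph{dummy} vertices are never listed. The operations descend from those in~\cite{CEX15,CDP09,Min97,Sko03}, and Fulek and T\'oth~\cite{FT20} adapted such operations to count crossings of explicit walks. We show that, for walks without spurs, the benchmarks may be prescribed by an \emph{arbitrary} set of two-letter words, at the price of a correction term. This freedom lets us choose them as in Je\.z's recompression technique~\cite{DJP16,Jez15}, so that the walks vanish after $O(\log N)$ rounds. The new edges are the return words of symbolic dynamics~\cite{Dur98}. The count itself resembles counting inversions in a Burrows--Wheeler transform, which can be built from compressed text~\cite{KK20}; we do not use that construction.

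The algorithm has three parts. \emph{Preprocessing} reduces the graph to a single node and removes spurs (Section~\ref{sec:pre}). \emph{Bundle simplification} solves the problem on surfaces with boundary (Section~\ref{sec:bundle}). \emph{Puncturing} reduces closed surfaces to that case (Section~\ref{sec:closed}). The idea of puncturing a closed surface without changing the intersection number is due to Dubois~\cite{Dub24}, who works with reducing triangulations. We use a different normal form, which can be updated with a constant number of string operations.

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation and states the known results that we use. The notation $\Ot(\cdot)$ hides factors polynomial in $\log(m+n+N)$. All integers in the algorithm have $O(\log(m+n+N))$ bits, so these factors also cover the cost of arithmetic.

\medskip\noindent{\bf Surfaces and walks.}
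Every edge of a graph $G$ consists of two opposite \emph{darts} $x$ and $\bar x$. In a \emph{ribbon graph}, each node has a \emph{rotation}, which is the counterclockwise cyclic order of the darts that leave it. Thickening $G$ gives an oriented surface with boundary, denoted $S(G)$. The input surface $S$ is obtained from $S(G)$, for a connected ribbon graph $G$, by gluing disks (\emph{faces}) to some boundary components. The remaining boundary components are \emph{holes}.

A walk is a word whose letters are darts, and $\bar w$ is the reverse of the walk $w$. A closed walk is a cyclic word. A \emph{spur} is a subword $x\bar x$. We view a family $W$ of closed walks as a map to $G$ from a disjoint union $Z$ of cycles. We speak of the \emph{vertices} of $Z$ and the \emph{nodes} of $G$.

A \emph{straight-line program} is a list of rules $Y\to x$ and $Y\to Y_1Y_2$, where $x$ is a dart and $Y_1,Y_2$ are earlier variables. For each curve there is also a \emph{root} rule, which names a variable whose word is read cyclically. We discard variables that no root uses.

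\medskip\noindent{\bf Linked lifts.}
Contractible curves do not affect $i_S(W)$, so suppose that there are none. The \emph{exponent} of a curve is the largest $e$ such that the curve is homotopic to an $e$-th power. Let $\ex_S(W)$ be the sum of $e-1$ over all curves of $W$.

If $\chi(S)<0$, then the universal cover of $S$ is a convex subset of the hyperbolic plane. A \emph{lift} of $W$ is a component of the pullback of $Z$ to this cover. Each lift has two endpoints on the circle at infinity, and a curve of exponent $e$ has $e$ lifts with the same endpoints. Two lifts are \emph{linked} if their four endpoints are distinct and alternate. Let $\lk_S(W)$ be the number of $\pi_1(S)$-orbits of unordered pairs of linked lifts.

\begin{fact}[\cite{GS97}; see also~\cite{DL19}]\label{fact:lk}
Let $S$ be orientable, and let $W$ have no contractible curve. Then $i_S(W)=\lk_S(W)+\ex_S(W)$ if $\chi(S)<0$. The same formula holds on the annulus with $\lk_S(W)=0$, and on the torus with $\lk_S(W)=\sum_{j<l}|\det(v_j,v_l)|$, where $v_j\in\mathbb{Z}^2$ is the homology class of the $j$-th curve.
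\end{fact}

For $\chi(S)<0$, this combines the fact that distinct primitive closed geodesics cross minimally with the usual formulas for powers, such as $i_S(\delta^e)=e^2i_S(\delta)+e-1$.

\medskip\noindent{\bf Overlaps.}
Let $W$ be a family of nonempty closed walks without spurs in a ribbon graph $G$. For a dart $z$, list the other darts that leave the head of $z$ in counterclockwise order, starting after $\bar z$. We denote this linear order by $<_z$. A traveler who arrives along $z$ sees it as the order from right to left.

A \emph{path} in $Z$ runs in either direction along a cycle, and may wind around it more than once. An \emph{overlap} is one of the following.
\begin{itemize}\itemsep 0pt
\item An unordered pair of vertices of $Z$ at the same node, such that the four darts along which $Z$ leaves them are distinct. This overlap has \emph{length zero}. It \emph{crosses} if the two pairs of darts alternate in the rotation.
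\item An unordered pair of paths $P,Q$ in $Z$ that read the same nonempty word $u$, and whose extensions by one edge at each end read $pus$ and $p'us'$ with $p\neq p'$ and $s\neq s'$. We identify $\{P,Q\}$ with the pair of reversed paths. If $u$ begins with $x$ and ends with $z$, the overlap \emph{crosses} if
\begin{equation}\label{eq:cross}
\bar p<_{\bar x}\bar p' \iff s<_z s'.
\end{equation}
This says that $P$ arrives on one side of $Q$ and departs on the other.
\end{itemize}
Let $\crs(W)$ be the number of crossing overlaps. In $S(G)$, the exponent of a walk without spurs is the number of cyclic shifts that preserve its word. We write $\ex(W)$ for $\ex_{S(G)}(W)$. The next lemma is essentially the formula of Cohen and Lustig~\cite{CL87}.

\begin{lemma}\label{lem:overlap}
If $W$ has no spurs, then $i_{S(G)}(W)=\crs(W)+\ex(W)$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected and $W$ is nonempty. If $S(G)$ is an annulus, there are no overlaps, and Fact~\ref{fact:lk} applies directly. Otherwise the universal cover of $G$ is a plane tree, and the lifts are bi-infinite paths in it. Two lifts are linked exactly when they meet in a finite path, possibly a single node, and change sides along it. Projection to $Z$ gives a bijection from the orbits of such pairs to the crossing overlaps. Now apply Fact~\ref{fact:lk}.
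\end{proof}

\medskip\noindent{\bf Long words.}
We manipulate long words with two known data structures.

\begin{fact}[\cite{MSU97,Ryt03}]\label{fact:strings}
A collection of words of length at most $M$ can be maintained deterministically under $t$ operations of the following kinds, in $\log^{O(1)}(tM)$ time per operation: create a one-letter word, concatenate two words, extract a subword, and test two words for equality. No operation destroys its arguments. One can also maintain a straight-line program of depth $O(\log M)$ and size $O(t\log M)$ that generates all the words.
\end{fact}

The first statement is due to Mehlhorn, Sundar, and Uhrig, and the second uses Rytter's AVL grammars. We store each word together with its reverse. Longest common prefixes are found by binary search, and powers by repeated squaring. Given a fixed partition of the alphabet into two classes, we store the number of letters of each class at every variable. We can then find the nearest letter of either class on either side of a given position. We call all of these \emph{string operations}; each takes $\Ot(1)$ time in our application.

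We also use range trees~\cite{BCKO08}. For $t$ weighted points in dimension at most three, they are built in $\Ot(t)$ time, and return the total weight in an axis-parallel box in $\Ot(1)$ time.

\section{Preprocessing}
\label{sec:pre}

The steps in this section are standard. We check that they can be carried out on a straight-line program in $\Ot(m+n)$ time.

\subsection{Reduction to one node}
\label{ssec:rose}

We use a tree-cotree decomposition~\cite{Epp03}. Contract a spanning tree of $G$, and erase its darts from the program. Consider the dual graph, whose nodes are the faces and the holes. Choose a rooted spanning forest of it whose roots are the holes, or one arbitrary face if $S$ is closed. Delete the edges dual to this forest, and call the resulting one-node ribbon graph $G_0$. If $S$ has a hole, then $S(G_0)$ is $S$ with a collar removed. Otherwise, $S$ is $S(G_0)$ with one face attached.

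A deleted edge separates a face from its parent, and is homotopic to the rest of the boundary of that face. The other deleted edges on this boundary separate the face from its children. These homotopies therefore form an acyclic system of rules of total size $O(m)$. The expansion of a deleted dart uses each face at most once, so it has length at most $2m$. After adding these rules and their reverses, we have a program of size $O(m+n)$ for walks in $G_0$ of total length at most $2mN$.

If $S$ is a sphere or a disk, the answer is zero. If $S$ is a torus, then $G_0$ has two edges, and we compute the classes $v_j\in\mathbb{Z}^2$ bottom-up in the program. Discard the zero vectors. The exponent of each remaining curve is the greatest common divisor of its two coordinates. Change signs so that all arguments lie in $[0,\pi)$, and sort the vectors by argument. Then $\lk_S(W)=\sum_l\det(v_1+\dots+v_{l-1},v_l)$, and Fact~\ref{fact:lk} gives the answer.

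\subsection{Spur removal}

\begin{lemma}\label{lem:spur}
Given a program of size $\Ot(m+n)$ for closed walks of total length $m^{O(1)}N$ in a one-node graph, we can compute in $\Ot(m+n)$ time a program for the walks obtained by cancelling all spurs.
\end{lemma}
\begin{proof}
Following Lohrey~\cite{Loh06}, we compute the reduced word of each variable bottom-up. To multiply reduced words $u$ and $v$, cancel the longest common prefix of $\bar u$ and $v$. To reduce a nonempty reduced word $w$ cyclically, find the longest common prefix of $w$ and $\bar w$, and remove that many letters from both ends. Each rule needs $O(1)$ string operations, and Fact~\ref{fact:strings} supplies the program. Walks that become empty are discarded.
\end{proof}

\subsection{Splitting off a handle}
\label{ssec:handle}

Suppose that $S$ is closed and has genus at least two. The boundary word of the face of $G_0$ contains every dart once. Since there is only one node, every edge interleaves with some other edge in this word. We can therefore write the word as $xU_1yU_2\bar xU_3\bar yU_4$. Apply the two classical cut-and-paste moves: replace $y$ by the diagonal $b=U_1yU_2$, and then replace $x$ by the diagonal $\bar a=\bar xU_3U_2$. The new graph $G_1$ still has one node $o$ and one face. Its boundary word is $c\bar d$, where
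\[
c=ab\bar a\bar b \qquad\text{and}\qquad \bar d=U_1U_4U_3U_2 .
\]
In the program we substitute $x=U_3U_2a$ and $y=\bar U_1b\bar U_2$. This adds $O(m)$ rules, and the total length becomes $O(m^2N)$.

The diagonal of the face that separates $c$ from $\bar d$ is a simple closed curve $\gamma$ through $o$. It cuts $S$ into a one-holed torus $S_A$ and a surface $S_B$. The group $A=\pi_1(S_A)$ is free on $a$ and $b$, and $B=\pi_1(S_B)$ is free on the other edges. The group $\pi_1(S)$ is obtained from $A*B$ by imposing $c=d$. Put $C=\langle c\rangle\leq A$ and $D=\langle d\rangle\leq B$. Collapsing $S_A$ to a point shows that $\bar d$ is itself the face of a one-node graph with at least two edges, so $d$ is cyclically reduced.

Fix a point $q\neq o$ on $\gamma$, and let $S^\circ=S\setminus\{q\}$. This surface is homeomorphic to the interior of $S(G_1)$, and $\pi_1(S^\circ)=A*B$.

\section{Bundle simplification}
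\label{sec:bundle}

In this section, $W$ is a family of closed walks without spurs in a ribbon graph $G$, and we compute $\crs(W)+\ex(W)$. We delete the edges that $W$ does not use. We define one operation and determine its effect (Section~\ref{ssec:op}), describe two ways of applying it (Section~\ref{ssec:steps}), implement them on a program (Section~\ref{ssec:data}), and analyze the resulting algorithm (Section~\ref{ssec:alg}).

\subsection{The shortcut operation}
\label{ssec:op}

A \emph{turn} is a walk $xy$ with $y\neq\bar x$, identified with its reverse $\bar y\bar x$. Every vertex of $Z$ determines a turn. Let $K$ be any set of turns. A vertex of $Z$ is a \emph{benchmark} if its turn is in $K$, and a \emph{dummy} otherwise. A \emph{block} is a path in $Z$ from one benchmark to the next, in either direction. Its \emph{label} is the word read by the block after it is extended by one edge at each end.

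The first and last turns of a label are in $K$, and its other turns are not. Consequently, no label is a proper prefix of another. For distinct labels $X,X'$ with the same first letter, write $X=wzy\cdots$ and $X'=wzy'\cdots$, where $z,y,y'$ are letters and $y\neq y'$. Put $X\prec X'$ if $y<_zy'$. This is a lexicographic order, so it is linear on the labels with a given first letter.

\begin{quote}
{\bf \shortcut$(K)$.} Construct a ribbon graph $G'$ and walks $W'$ as follows.
\begin{enumerate}[label=(\arabic*)]\itemsep 0pt
\item \emph{Retire} (that is, delete) every cycle of $Z$ that has no benchmark.
\item Create a node for each turn in $K$ that occurs in $W$. For each label $X$, create a dart from the first turn of $X$ to its last turn, with reverse $\bar X$.
\item The darts that leave the node $xy$ form two \emph{sides}: the labels that begin with $xy$, and those that begin with $\bar y\bar x$. The rotation lists one side in increasing $\prec$-order, and then the other side in increasing $\prec$-order.
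\item Replace each block by a single edge, and map this edge to the label of the block.
\end{enumerate}
\end{quote}

A nonempty word without spurs differs from its reverse. Hence $X\neq\bar X$, the two sides of a node are disjoint, and $G'$ is well defined. We do not need $G'$ to embed in the original surface.

An overlap of $W$ is \emph{long} if its word $u$ contains a turn in $K$. All other overlaps, including those of length zero, are \emph{short}. Let $\sh_K(W)$ be the number of short overlaps that cross.

\begin{lemma}\label{lem:shortcut}
The walks $W'$ have no spurs, every walk that is not retired keeps its exponent, and
\[
\crs(W)=\crs(W')+\sh_K(W).
\]
\end{lemma}
\begin{proof}
The two blocks that leave a benchmark have labels on different sides of its node, so $W'$ has no spurs. A cyclic shift that preserves the word of a walk also preserves its benchmarks and labels. Conversely, a shift that preserves the sequence of labels preserves the word. Thus the exponents agree.

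It remains to give a bijection from the long overlaps of $W$ to the overlaps of $W'$ that preserves crossing. Let $\{P,Q\}$ be a long overlap, with extensions $pus$ and $p'us'$, where $u$ begins with $x$ and ends with $z$. Whether an interior vertex of $P$ or $Q$ is a benchmark depends only on $u$. Let $P'$ and $Q'$ be the subpaths from the first to the last interior benchmark, regarded as paths of $W'$; they may be single vertices. They read the same sequence of labels, because these labels are subwords of $u$.

Let $X$ and $X'$ be the labels of the blocks that follow $P'$ and $Q'$. They begin with the same two letters, so they lie on the same side of their node. They are distinct, since otherwise the last turn of $X$ would belong to $u$ and give a later interior benchmark. Their first difference is therefore at the letters $s$ and $s'$, and
\[
X\prec X'\iff s<_zs'.
\]
In the same way, the blocks that leave the initial vertices of $P'$ and $Q'$ backwards have distinct labels $V$ and $V'$ on a common side, and
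\[
V\prec V'\iff \bar p<_{\bar x}\bar p'.
\]
Hence $\{P',Q'\}$ is an overlap of $W'$.

Suppose that $P'$ has positive length, and let $E$ be its last dart. Then $\bar E$ lies on the side opposite to $X$ and $X'$, so $X<_EX'$ if and only if $X\prec X'$. The same holds at the other end. Thus $\{P',Q'\}$ crosses exactly when the statements $X\prec X'$ and $V\prec V'$ are equivalent. Now suppose that $P'$ is a single vertex. Then $X,X'$ lie on one side of its node and $V,V'$ on the other. By step~(3), the pairs $\{X,V\}$ and $\{X',V'\}$ alternate under the same condition. In both cases, this is condition~\eqref{eq:cross} for $\{P,Q\}$.

To invert the construction, take an overlap of $W'$. If it has positive length, expand its labels to obtain two paths in $Z$ that read the same word. If it has length zero, it consists of two benchmarks with the same turn, and we take the two-edge paths through them, directed so that they read the same word. In either case, extend both paths as long as they agree. The next labels in each direction are distinct, so the extension stops before another benchmark becomes interior. The result is the unique long overlap that maps to the given one.
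\end{proof}

\subsection{Two choices of benchmarks}
\label{ssec:steps}

The following two steps correspond to block compression and pair compression in~\cite{DJP16,Jez15}.

\begin{quote}
{\bf Run step.} Let $K$ consist of all turns that are not of the form $xx$. Perform \shortcut$(K)$.
\end{quote}
The blocks are the maximal runs $x^k$. A retired walk is a power $x^e$ of a single loop, and its exponent is $e$. Consecutive blocks are runs of different letters, and $W'$ has no spurs. Therefore any two consecutive letters of $W'$ belong to different edges of $G'$.

\begin{quote}
{\bf Pair step.} Assume that consecutive letters of $W$ belong to different edges of $G$. Orient the edges of $G$ so that at least a quarter of the vertices of $Z$ are sinks in the induced orientation. Let $K$ consist of the turns of the vertices that are not sinks. Perform \shortcut$(K)$.
\end{quote}
Whether a vertex is a sink depends only on its turn, so the dummies are exactly the sinks. Under a random orientation, each vertex is a sink with probability $1/4$, so a suitable orientation exists. No two sinks are adjacent. Hence every block has at most two edges, no walk is retired, and the total length drops to at most $3/4$ of its value.

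\subsection{Data structures}
\label{ssec:data}

We store the position of every dart in its rotation. We store $W$ as a program in which the right-hand side of a rule may contain any number of letters, but at most two occurrences of variables. Roots are read cyclically and occur in no other rule. Let $r$ be the number of rules, and let $\sigma$ be $r$ plus the total length of the right-hand sides.

A top-down pass counts how often each rule is used in the derivation of $W$, and a bottom-up pass finds the first and last letter of every variable. Each vertex of $Z$ is the junction of two consecutive symbols in exactly one use of a rule. Thus there are $O(\sigma)$ distinct letters and turns, and we can list them with their multiplicities in $\Ot(\sigma)$ time. From this list, the method of conditional expectations finds the orientation for a pair step in $\Ot(\sigma)$ time, since orienting an edge only requires a scan of the turns that contain it.

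\begin{lemma}\label{lem:update}
A run step or a pair step can be performed in $\Ot(\sigma)$ time. It creates no new rules, and increases $\sigma$ by at most $4r$.
\end{lemma}
\begin{proof}
Let $Y$ be a variable that is not a root. Cut its word in the middle of every turn in $K$, into \emph{fragments} $f_0,\dots,f_t$. The fragments $f_1,\dots,f_{t-1}$ are blocks in every occurrence of $Y$, and their labels are subwords of the word of $Y$. The new variable $Y'$ will generate this sequence of labels, which is empty if $t\leq1$. We record $f_0$ and $f_t$, and whether $t=0$. If $t\geq1$, we also record the letter after $f_0$ and the letter before $f_t$. A fragment either has at most two letters or is a power of one letter, so the record consists of $O(1)$ integers.

Process the rules bottom-up. In the right-hand side of the current rule, regard every letter as a fragment. Replace every variable $Y$ by $f_0$ if $t=0$, and by $f_0\,Y'f_t$ otherwise. At each junction between two original symbols, fuse the adjacent fragments unless the turn there is in $K$. The first and last of the resulting fragments form the record of the current variable. Replace each of the others by its label, which is determined by its neighbors and the records. Omit variables that generate the empty word.

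For a root, we also process the junction between the last and the first symbol, and replace every fragment by its label. If the cyclic word has no turn in $K$, we retire the walk and note its letter and its length.

Each occurrence of a variable adds at most two letters to its rule. We identify equal labels, pair them with their reverses, and construct the rotations by sorting. A comparison of two labels takes $O(1)$ arithmetic operations, because a label has at most four letters or has the form $px^ks$.
\end{proof}

\begin{lemma}\label{lem:short}
In a run step or a pair step, $\sh_K(W)$ can be computed in $\Ot(\sigma)$ time.
\end{lemma}
\begin{proof}
For a word $w$, let $\mu(w)$ be the number of paths in $Z$, in either direction, that read $w$. We know $\mu$ for all turns. The new program gives $\mu$ for all labels, of which there are $O(\sigma)$.

\medskip\noindent{\bf Length zero.}
At each node, represent a turn by the positions $j<l$ of its two darts in the rotation. We need the sum of the products of multiplicities over all pairs of turns with $j<j'<l<l'$. This takes one range query per turn.

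\medskip\noindent{\bf Positive length in a pair step.}
A path that reads a word $u$ with no turn in $K$ lies in a single block. Its extension $pus$ is then part of the label of that block. Labels have at most four letters, so we can list all these words $pus$ with their multiplicities. Keep one word $u$ from each pair $\{u,\bar u\}$. By~\eqref{eq:cross}, the number of crossing overlaps with word $u$ is
\[
\sum_{\bar p<_{\bar x}\bar p',\ s<_zs'}\mu(pus)\,\mu(p'us'),
\]
where $x$ and $z$ are the first and last letters of $u$. This takes one range query per word $pus$.

\medskip\noindent{\bf Positive length in a run step.}
Choose one dart $x$ of each edge. We count the crossing overlaps with word $x^j$, for all $j\geq1$ together. Give an occurrence of $x^j$ with extension $px^js$ the \emph{coordinates} $(\xi,\eta)$, where $\xi$ is the rank of $\bar p$ in $<_{\bar x}$ and $\eta$ is the rank of $s$ in $<_x$. If $x$ is a loop, shift the ranks so that $p=x$ gives $\xi=0$ and $s=x$ gives $\eta=0$. Two occurrences of $x^j$ form a crossing overlap if and only if $(\xi-\xi')(\eta-\eta')>0$.

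Describe a label $X=px^ks$ by the triple $(k,\xi,\eta)$. A run with this label contains one occurrence of $x^k$, with coordinates $(\xi,\eta)$. For $1\leq j<k$, it contains an initial occurrence of $x^j$ with coordinates $(\xi,0)$, a final one with coordinates $(0,\eta)$, and $k-j-1$ others with coordinates $(0,0)$. Let $\lambda$ be the total length of the retired walks on the edge of $x$. For every $j$, these walks contain $\lambda$ occurrences of $x^j$, all with coordinates $(0,0)$. (If $x$ is not a loop, then $k=1$ and $\lambda=0$.) Writing $[\,\cdot\,]$ for the indicator of a condition, the required number is
\[
\lambda\sum_X\mu(X)\,[\xi\eta>0]\;+\;\sum_{X,X'}\mu(X)\,\mu(X')\,h(X,X').
\]
The second sum is over all ordered pairs of labels of runs of $x$, including $X=X'$, and
\begin{align*}
h(X,X')={}&[k=k']\,[\xi<\xi']\,[\eta<\eta']\\
&+[k<k']\,\Big([(\xi-\xi')\eta>0]+[\xi(\eta-\eta')>0]+(k'-k-1)\,[\xi\eta>0]\Big)\\
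&+(\min(k,k')-1)\,[\xi\eta'<0].
\end{align*}
The first line counts pairs of whole runs. The second counts a whole run against an initial, final, or other occurrence in a longer run. The third counts an initial occurrence against a final one, possibly in the same run. Every other pair of occurrences, apart from those counted in the first sum, has a common zero coordinate and contributes nothing.

For fixed $X$, the space of triples $(k',\xi',\eta')$ splits into $O(1)$ boxes, on each of which $h$ is an affine function of $k'$. Range trees with weights $\mu(X')$ and $k'\mu(X')$ therefore evaluate the sum with $O(1)$ queries per label.
\end{proof}

\subsection{Bundle simplification algorithm}
\label{ssec:alg}

\begin{quote}
Algorithm {\sf bundle-simplification}$(G,W)$.\\
Set $T=0$. While $W$ is nonempty, do:
\begin{enumerate}[label=(\roman*)]\itemsep 0pt
\item Perform a run step. Add its value $\sh_K(W)$ to $T$, and add $e-1$ for each retired walk $x^e$.
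\item Perform a pair step. Add its value $\sh_K(W)$ to $T$.
\end{enumerate}
Return $T$.
\end{quote}

\begin{lemma}\label{lem:bundle}
Let $W$ be a family of closed walks without spurs, of total length $m^{O(1)}N$, given by a straight-line program with $r=\Ot(m+n)$ rules. Then {\sf bundle-simplification}$(G,W)$ returns $i_{S(G)}(W)$ in $\Ot(m+n)$ time.
\end{lemma}
\begin{proof}
Step~(i) establishes the assumption of step~(ii). By Lemma~\ref{lem:shortcut}, neither step changes $T+\crs(W)+\ex(W)$. This quantity is initially $i_{S(G)}(W)$ by Lemma~\ref{lem:overlap}, and it equals $T$ at the end.

Each iteration multiplies the total length by at most $3/4$, so there are $O(\log(mN))$ iterations. By Lemma~\ref{lem:update}, we have $\sigma=O(r\log(mN))$ throughout. By Lemmas~\ref{lem:update} and~\ref{lem:short}, each iteration takes $\Ot(r)$ time.
\end{proof}

Section~\ref{ssec:rose} and Lemmas~\ref{lem:spur} and~\ref{lem:bundle} prove Theorem~\ref{thm:main} for surfaces with boundary.

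\section{Puncturing a closed surface}
\label{sec:closed}

Let $S$ be closed of genus at least two, and recall the notation of Section~\ref{ssec:handle}. Removing the point $q$ can increase the intersection number. We rewrite the curves, using the relation $c=d$, so that it does not. The rewriting is defined in Section~\ref{ssec:center}, computed in Section~\ref{ssec:nf}, and justified in Section~\ref{ssec:geometry}. We identify the elements of $A$ and $B$ with reduced words.

\subsection{Centered elements}
\label{ssec:center}

Let $\ell$ be the axis of $c$ in the Cayley tree of $A$. Number its nodes consecutively by the integers, so that $c^j$ has number $4j$. The stabilizer of $\ell$ is $C$. The eight two-letter subwords of the cyclic words $c$ and $\bar c$ are distinct, so two distinct translates of $\ell$ share at most one edge.

For $g\in A\setminus C$, the ray from the identity to the end $gc^\infty$ of $g\ell$ therefore leaves $\ell$. Let $\nu(g)$ be the number of its last node on $\ell$, and put $\tau(g)=\lfloor\nu(g)/4\rfloor$. Then
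\begin{equation}\label{eq:tau}
\tau(c^jgc^l)=\tau(g)+j\qquad\text{for all } j,l\in\mathbb{Z}.
\end{equation}
An element $\alpha\in A\setminus C$ is \emph{centered} if $\tau(\alpha)=\tau(\alpha^{-1})=0$. The inverse of a centered element is centered.

\begin{lemma}\label{lem:center}
Every $g\in A\setminus C$ has a unique expression $g=c^j\alpha c^l$ with $\alpha$ centered. It can be found with $O(1)$ string operations, and $4|j|+|\alpha|+4|l|\leq|g|+16$.
\end{lemma}
\begin{proof}
By~\eqref{eq:tau}, the element $c^{-j}gc^{-l}$ is centered if and only if $j=\tau(g)$ and $l=-\tau(g^{-1})$. The ray from the identity to $gc^\infty$ runs along $g\ell$ after at most $|g|$ steps, so $|\nu(g)|\leq|g|+1$. We can thus find $\nu(g)$ by reducing $gc^{|g|+2}$ and taking its longest common prefixes with $c^{|g|+2}$ and $\bar c^{\,|g|+2}$. The same applies to $g^{-1}$.

The nearest-point projection of $\alpha\ell$ to $\ell$ is a node or an edge, and it contains the node numbered $\nu(\alpha)\in\{0,1,2,3\}$. It therefore lies within distance $4$ of the identity. Since $\alpha^{-1}$ is centered, the projection of $\ell$ to $\alpha\ell$ lies within distance $4$ of $\alpha$. The tree path from $c^{-j}\in\ell$ to $\alpha c^l\in\alpha\ell$ has length $|g|$, and it meets the two projections in this order. Hence $|g|\geq(4|j|-4)+(|\alpha|-8)+(4|l|-4)$.
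\end{proof}

Uniqueness has the following consequence for centered elements $\alpha$ and $\alpha'$:
\begin{equation}\label{eq:stop}
\alpha\, c^k\alpha'\in C\quad\Longrightarrow\quad k=0\ \text{ and }\ \alpha'=\alpha^{-1}.
\end{equation}
Indeed, $\alpha c^k\alpha'=c^l$ gives $\alpha'=c^{-k}\alpha^{-1}c^l$. Because of~\eqref{eq:stop}, a use of the relation $c=d$ will never start a long cascade of cancellations.

\subsection{Normal forms}
\label{ssec:nf}

A \emph{normal form} is a word $\beta_0\alpha_1\beta_1\cdots\alpha_t\beta_t$, with $t\geq0$, in which every $\alpha_j$ is centered, every $\beta_j$ is in $B$, and $\beta_j\notin D$ for $0<j<t$. The factors are its \emph{syllables}; the first and the last may be empty. The reverse of a normal form is a normal form.

A \emph{cyclic normal form} is a cyclic word of one of two kinds. A \emph{pure} form is a nonempty cyclically reduced word in $A$ or in $B$. A \emph{mixed} form is $\alpha_1\beta_1\cdots\alpha_t\beta_t$, with $t\geq1$, where every $\alpha_j$ is centered and every $\beta_j$ is in $B\setminus D$.

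\begin{quote}
{\bf {\sf recenter}$(g)$.} Assume that $g\in A\setminus C$ lies between syllables $\beta,\beta'\in B$. Write $g=c^j\alpha c^l$ as in Lemma~\ref{lem:center}. Replace $\beta,g,\beta'$ by the reduced words $\beta d^j,\alpha,d^l\beta'$.
\end{quote}
This operation preserves the element of $\pi_1(S)$, and a syllable in $B\setminus D$ stays in $B\setminus D$. In a cyclic word, $\beta$ and $\beta'$ may be the same syllable, which then receives both powers.

\begin{lemma}\label{lem:nf}
In $\Ot(m+n)$ time, we can compute a program that gives, for each curve of $W$, either the empty word or a cyclic normal form homotopic to it in $S$. The total length is $O(m^3N)$.
\end{lemma}
\begin{proof}
We first compute a normal form for every variable, bottom-up. A letter of $B$ is a normal form, and a letter of $A$ becomes one after {\sf recenter}.

\medskip\noindent{\bf Products.}
Let $u$ and $v$ be normal forms. Cancel the longest common initial sequence of syllables of $\bar u$ and $v$, subject to leaving at least one syllable in each. The two syllables that now meet in $uv$ lie in the same group. Replace them by their reduced product $g$.
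\begin{itemize}\itemsep 0pt
\item Suppose that they lie in $A$. They are not inverse to each other, since otherwise we would have cancelled them. By~\eqref{eq:stop}, $g\notin C$, and {\sf recenter}$(g)$ gives a normal form.
\item Suppose that they lie in $B$, and that $g\notin D$ or $g$ is the first or last syllable of the product. Then we already have a normal form.
\item Otherwise, $g=d^k$ lies between centered syllables $\alpha$ and $\alpha'$, and $k\neq0$ because the cancellation was maximal. Replace these three syllables by the reduced word $\alpha c^k\alpha'$. It is not in $C$ by~\eqref{eq:stop}, and we recenter it.
\end{itemize}

\medskip\noindent{\bf Roots.}
Let $w$ be the normal form of a curve. As long as at least three syllables remain and the first and last are mutually inverse, remove both. If one syllable remains, reduce it cyclically; the result is empty or pure. Otherwise, read the word cyclically, and replace its last and first syllables by their product $g\neq1$.

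If $g\in A$, then $g\notin C$ by~\eqref{eq:stop}, and we recenter it. If $g\in B\setminus D$, we are done. In the remaining case, $g=d^k$ with $k\neq0$. If there is only one other syllable $\alpha$, we reduce $\alpha c^k$ cyclically and obtain a pure form. If there are more, we replace $g$ and its neighbors by $\alpha c^k\alpha'$ and recenter, as above.

\medskip\noindent{\bf Running time.}
The syllables to be cancelled are found all at once. We compute the longest common prefix of $\bar u$ and $v$ (or of $w$ and $\bar w$), locate the syllable boundaries next to its end, and compare $O(1)$ syllables there. Since $d$ is cyclically reduced, $g\in D$ if and only if $|d|$ divides $|g|$ and $g=d^{\pm|g|/|d|}$. Thus every rule takes $O(1)$ string operations.

To bound the lengths, give each letter of $A$ weight $|d|$ and each letter of $B$ weight $4$. Then $c$ and $d$ have the same weight. Cancellation does not increase the weight, and by Lemma~\ref{lem:center} {\sf recenter} adds at most $16|d|$. Each rule recenters at most once. By induction, a variable whose original word has length $M\geq1$ receives a normal form of weight $O(mM)$. Since the original total length is $O(m^2N)$, the lemma follows from Fact~\ref{fact:strings}.
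\end{proof}

\subsection{The puncture creates no crossings}
\label{ssec:geometry}

\begin{lemma}\label{lem:puncture}
If every curve of $W$ is a cyclic normal form, then $i_{S^\circ}(W)=i_S(W)$.
\end{lemma}
\begin{proof}
Since $S^\circ\subset S$, we have $i_S(W)\leq i_{S^\circ}(W)$. For the converse, we draw the curves in $S^\circ$ so that any two of their lifts to the universal cover of $S$ have a connected or empty intersection.

Choose a hyperbolic metric on $S$ in which $\gamma$ is a geodesic. The lifts of $\gamma$ are disjoint lines, which we call \emph{walls}. They cut the plane into closed convex \emph{regions} of types $A$ and $B$, and the adjacency graph of the regions is a tree. Let $L$ be the wall with stabilizer $C$, directed by $c$. Let $R_A$ and $R_B$ be the regions adjacent to $L$, with stabilizers $A$ and $B$. The lifts of $q$ cut $L$ into open intervals. Let $I$ be the interval that contains the base lift of $o$.

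\medskip\noindent{\bf Placing the puncture.}
For $g\in A\setminus C$, the walls $L$ and $gL$ have a common perpendicular, which lies in $R_A$. Let $\phi(g)$ be its endpoint on $L$. We claim that $\tau(g)<\tau(g')$ implies that $\phi(g)$ precedes $\phi(g')$ on $L$.

Consider the arc at infinity on the same side of $L$ as $R_A$. The walls $gL$ and $g'L$ are distinct by~\eqref{eq:tau}, and they cut off disjoint intervals of this arc. Orthogonal projection maps the arc monotonically onto $L$. The images of the two intervals contain $\phi(g)$ and $\phi(g')$, respectively, as we see by extending the perpendiculars. So these two points are ordered as the ends $gc^\infty$ and $g'c^\infty$. The loops $a$ and $b$ form a spine of $S_A$, which lifts to a copy of the Cayley tree in $R_A$. In this copy, $\ell$ runs along $L$, and every branch leaves $\ell$ on the side away from $L$. An end whose branch leaves $\ell$ earlier thus comes earlier on the arc. Since $\nu(g)<\nu(g')$, the claim follows.

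Let $\Phi$ be the finite set of points $\phi(\alpha)$ and $\phi(\alpha^{-1})$, where $\alpha$ ranges over the centered syllables of the mixed curves. By the claim and~\eqref{eq:tau}, all of $c^{-1}\Phi$ precedes all of $\Phi$. Hence $\Phi$ lies strictly between some point of $L$ and its image under $c$. An isotopy of $S$ that rotates $\gamma$ along itself lifts to an isotopy that commutes with $\pi_1(S)$, and it can slide this point to any position on $L$. After transporting the metric by such an isotopy, we may assume that $\Phi\subset I$.

\medskip\noindent{\bf Drawing the curves.}
A mixed curve $\alpha_1\beta_1\cdots\alpha_t\beta_t$ determines the periodic sequence of walls
\[
\dots,\ L,\ \alpha_1L,\ \alpha_1\beta_1L,\ \alpha_1\beta_1\alpha_2L,\ \dots
\]
Consecutive walls are distinct, and they bound regions of alternating types. In each region of type $A$, draw the common perpendicular of the two walls. In each region of type $B$, join the endpoints of the neighboring perpendiculars by a geodesic segment. The resulting line follows a bi-infinite path in the tree of regions, so it is embedded. It projects to a closed curve in $S$.

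Since $\Phi\subset I$, this line meets the walls in the intervals $I,\alpha_1I,\alpha_1\beta_1I,\dots$. The closed curve therefore avoids $q$. The surface $S^\circ$ is the union of $S_A\setminus\{q\}$ and $S_B\setminus\{q\}$ along the arc $\gamma\setminus\{q\}$. The successive pieces of the curve have their endpoints on this arc, and they represent $\alpha_1,\beta_1,\dots,\alpha_t,\beta_t$. So the curve has the prescribed homotopy class in $S^\circ$.

Draw a pure curve as a closed geodesic in the interior of $S_A$ or $S_B$, unless it is homotopic there to a power of $\gamma$. In that case, draw it on the curve at a small fixed distance from $\gamma$, on the appropriate side.

The union of all these curves is a finite graph $H$ embedded in $S^\circ$, after we place a node on any component that is a circle. The curves form a family $W_H$ of closed walks in $H$ without spurs. None of them is contractible in $S$, since their lifts are lines.

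\medskip\noindent{\bf Intersections of lifts.}
Consider two lifts of mixed curves. The regions that both visit form a path $\Pi$ in the tree of regions, and all common points lie in these regions. Within one region, the lifts are geodesic segments, so their intersection is convex. This settles the case that $\Pi$ has at most one region, so suppose that it has more.

In a region of type $A$ interior to $\Pi$, the two segments are perpendicular to the same two walls, so they coincide. In a region of type $A$ at an end of $\Pi$, they are distinct perpendiculars to one wall, so they are disjoint. If $\Pi$ has no interior region of type $A$, then it has only one region of type $B$, which contains the whole intersection. Otherwise, every region of type $B$ in $\Pi$ is adjacent to an interior region of type $A$. Its convex part of the intersection contains an endpoint of the common segment in each such neighbor. In both cases, the intersection is connected or empty.

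A lift of a closed geodesic lies in one region, and its intersection with another such lift or with a mixed lift is convex. Finally, if the fixed distance is small enough, a lift that runs parallel to a wall meets only copies of itself and the mixed lifts that cross that wall. It meets each of the latter once.

\medskip\noindent{\bf Counting.}
Lift a crossing overlap of $W_H$ to the plane. We obtain two embedded lifts that change sides along the overlap and, by the previous step, have no other common point. They share no endpoint at infinity. Otherwise, a nontrivial element of $\pi_1(S)$ would preserve both, and hence their compact intersection, which is impossible. So the two lifts are linked. Since they determine the overlap, $\crs(W_H)\leq\lk_S(W)$.

A walk that is an $e$-th power in $H$ is also an $e$-th power in $S$, so $\ex(W_H)\leq\ex_S(W)$. A regular neighborhood of $H$ is a copy of $S(H)$ in $S^\circ$. By Lemma~\ref{lem:overlap} and Fact~\ref{fact:lk},
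\[
i_{S^\circ}(W)\leq i_{S(H)}(W_H)=\crs(W_H)+\ex(W_H)\leq\lk_S(W)+\ex_S(W)=i_S(W).\qedhere
\]
\end{proof}

The metric and the graph $H$ appear only in the proof. The algorithm computes cyclic normal forms by Lemma~\ref{lem:nf} and discards the empty words. The remaining words are closed walks in $G_1$ without spurs, and we apply {\sf bundle-simplification} to them. By Lemmas~\ref{lem:bundle} and~\ref{lem:puncture}, this returns $i_S(W)$ in $\Ot(m+n)$ time. Since $N\leq n2^n$, the time is polynomial in $m+n$, and Theorem~\ref{thm:main} is proved. Corollary~\ref{cor:explicit} follows, because explicit walks have a program with $O(N)$ rules.

\section{Conclusion}

We have shown that geometric intersection numbers on orientable surfaces can be computed without decompressing the curves, in time linear in the input size up to a power of $\log(m+n+N)$. We have not tried to minimize that power. For explicit curves on a fixed surface, the $O(N\log N)$ bound of Dubois~\cite{Dub24} remains better.

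The method covers part of the nonorientable case. Suppose that $\chi(S)<0$, and that the curves have exponent one and are pairwise nonhomotopic as unoriented curves. Their geodesics cross minimally, both in $S$ and in its orientation double cover. So $i_S(W)$ is half the intersection number of the preimage of $W$, and a program for the preimage needs only two copies of each variable.

Two questions remain open. First, our algorithm returns a number, and we do not know how to produce a compact description of a drawing that attains it. Second, spurs are harmless here because a homotopy removes them, whereas a small perturbation does not. Can the weak simplicity of a compressed closed walk with spurs be decided in polynomial time?

\begin{thebibliography}{99}\itemsep 0pt

\bibitem{AHT06} I.~Agol, J.~Hass, and W.~Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.} 358, 2006.

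\bibitem{AAET17} H.~A. Akitaya, G.~Aloupis, J.~Erickson, and C.~D. T\'oth. Recognizing weakly simple polygons. \emph{Discrete Comput. Geom.} 58(4):785--821, 2017.

\bibitem{BW16} M.~C. Bell and R.~C.~H. Webb. Applications of fast triangulation simplification. Preprint, 2016.

\bibitem{BCKO08} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. 3rd edition, Springer, 2008.

\bibitem{BS84} J.~S. Birman and C.~Series. An algorithm for simple curves on surfaces. \emph{J. London Math. Soc.} 29(2):331--342, 1984.

\bibitem{CEX15} H.-C. Chang, J.~Erickson, and C.~Xu. Detecting weakly simple polygons. In \emph{Proc. SODA}, 2015.

\bibitem{CL87} M.~Cohen and M.~Lustig. Paths of geodesics and geometric intersection numbers:~I. In \emph{Combinatorial Group Theory and Topology}, Ann. of Math. Stud. 111, 1987.

\bibitem{CDP09} P.~F. Cortese, G.~Di Battista, M.~Patrignani, and M.~Pizzonia. On embedding a cycle in a plane graph. \emph{Discrete Math.} 309, 2009.

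\bibitem{DL19} V.~Despr\'e and F.~Lazarus. Computing the geometric intersection number of curves. \emph{J. ACM} 66(6), 2019.

\bibitem{DJP16} V.~Diekert, A.~Je\.z, and W.~Plandowski. Finding all solutions of equations in free groups and monoids with involution. \emph{Inform. and Comput.} 251, 2016.

\bibitem{Dub24} L.~Dubois. Making multicurves cross minimally on surfaces. In \emph{Proc. ESA}, 2024.

\bibitem{Dur98} F.~Durand. A characterization of substitutive sequences using return words. \emph{Discrete Math.} 179, 1998.

\bibitem{Dyn22} I.~Dynnikov. Counting intersections of normal curves. \emph{J. Algebra} 607, 2022.

\bibitem{Epp03} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{Proc. SODA}, 2003.

\bibitem{EN13} J.~Erickson and A.~Nayyeri. Tracing compressed curves in triangulated surfaces. \emph{Discrete Comput. Geom.} 49(4), 2013.

\bibitem{FT20} R.~Fulek and C.~D. T\'oth. Crossing minimization in perturbed drawings. \emph{J. Comb. Optim.} 40, 2020.

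\bibitem{GS97} M.~de Graaf and A.~Schrijver. Making curves minimally crossing by Reidemeister moves. \emph{J. Combin. Theory Ser. B} 70(1), 1997.

\bibitem{HLS19} D.~Holt, M.~Lohrey, and S.~Schleimer. Compressed decision problems in hyperbolic groups. In \emph{Proc. STACS}, 2019.

\bibitem{Jez15} A.~Je\.z. Faster fully compressed pattern matching by recompression. \emph{ACM Trans. Algorithms} 11(3), 2015.

\bibitem{KK20} D.~Kempa and T.~Kociumaka. Resolution of the Burrows--Wheeler transform conjecture. In \emph{Proc. FOCS}, 2020.

\bibitem{Lac24} M.~Lackenby. Some fast algorithms for curves in surfaces. arXiv:2401.16056, 2024.

\bibitem{Loh06} M.~Lohrey. Word problems and membership problems on compressed words. \emph{SIAM J. Comput.} 35(5), 2006.

\bibitem{MSU97} K.~Mehlhorn, R.~Sundar, and C.~Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. \emph{Algorithmica} 17(2), 1997.

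\bibitem{Min97} P.~Minc. Embedding simplicial arcs into the plane. \emph{Topology Proc.} 22, 1997.

\bibitem{Ryt03} W.~Rytter. Application of Lempel--Ziv factorization to the approximation of grammar-based compression. \emph{Theoret. Comput. Sci.} 302, 2003.

\bibitem{SSS08} M.~Schaefer, E.~Sedgwick, and D.~\v{S}tefankovi\v{c}. Computing Dehn twists and geometric intersection numbers in polynomial time. In \emph{Proc. CCCG}, 2008.

\bibitem{Sch08} S.~Schleimer. Polynomial-time word problems. \emph{Comment. Math. Helv.} 83(4), 2008.

\bibitem{Sko03} M.~Skopenkov. On approximability by embeddings of cycles in the plane. \emph{Topology Appl.} 134, 2003.

\end{thebibliography}

\end{document}
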